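\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the two-phase theorem for harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azzam, Mourgoglou, Tolsa and Volberg proved that if the harmonic measures of two
disjoint domains in $\R^{n+1}$ are mutually absolutely continuous on a set, then
they are $n$-rectifiable there. We give a short proof of the full theorem. It
uses no rectifiability criterion, no monotonicity formula and no theory of
tangent measures. The Lipschitz graphs are produced directly by an elementary
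minimization. The only fact about singular integrals that we need is the
classical weak type $(1,1)$ inequality on a given Lipschitz graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$. A \emph{Lipschitz graph} is a rotated copy of the graph of
a Lipschitz function $\R^n\to\R$. We write $\mu\sim\nu$ if $\mu\ll\nu\ll\mu$.
We give a new proof of the following result.

\begin{theorem}[Azzam, Mourgoglou, Tolsa, Volberg \cite{AMTV}]\label{t:main}
Let $\Omega_1,\Omega_2\subset\R^{n+1}$ be disjoint domains with harmonic measures
$\omega_1,\omega_2$. Let $E\subset\partial\Omega_1\cap\partial\Omega_2$ be a Borel
set with $\omega_1|_E\sim\omega_2|_E$. Then there is a Borel set $F\subset E$,
covered by countably many Lipschitz graphs and hence $n$-rectifiable, such that
\[
\omega_1(E\setminus F)=0\qquad\text{and}\qquad
\omega_1|_F\sim\omega_2|_F\sim\HH^n|_F .
\]
\end{theorem}

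The domains need not be bounded or regular in any sense.

\subsection*{Previous work}
The planar theorem is due to Bishop, Carleson, Garnett and Jones \cite{BCGJ} for
Jordan domains and to Bishop \cite{B1} in general. Bishop \cite{B2} posed the
problem in higher dimensions. Kenig, Preiss and Toro \cite{KPT} showed, for
two-sided NTA domains, that $\omega_1|_E$ is carried by a set of dimension $n$.
Azzam, Mourgoglou and Tolsa \cite{AMT} proved Theorem~\ref{t:main} under the
capacity density condition, which was removed in \cite{AMTV}.

The proof in \cite{AMTV} first reduces to Wiener regular domains. It obtains
flatness from the theory of tangent measures, and upper density bounds from the
Alt--Caffarelli--Friedman formula \cite{ACF}. Points of positive upper
$n$-density are then handled by the one-phase theorem of \cite{AHM}. Points of
zero density are ruled out by the rectifiability criterion of Girela-Sarri\'on
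and Tolsa \cite{GT}. These last two results build on the work of Eiderman,
Nazarov and Volberg \cite{ENV} and on the solution of the codimension one
David--Semmes problem by Nazarov, Tolsa and Volberg \cite{NTV1,NTV2}.

There has been later work on both kinds of points. Allen, Kriventsov and Neumayer
\cite{AKN} proved, without Riesz transforms, that the set where the
Alt--Caffarelli--Friedman limit is positive is rectifiable. This does not cover
points of zero density. Lloret and Tolsa \cite{LT} proved a general theorem about
points of zero density, using a new Riesz transform criterion of Tolsa \cite{T2}.
See \cite{T3} for a recent survey. To my knowledge, every earlier proof of
Theorem~\ref{t:main} passes through a theorem of David--Semmes type, which
deduces rectifiability from bounds on Riesz transforms.

\subsection*{What is new}
The proof below uses none of the results just listed, and does not distinguish
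between zero and positive density. It gives the following more general
statement, in which the functions need not be continuous, nor harmonic where
they are positive.

\begin{theorem}\label{t:sub}
Let $V\subset\R^{n+1}$ be open. Let $u_1,u_2\in L^1_{\rm loc}(V)$ satisfy
$\min(u_1,u_2)=0$ a.e., and suppose that $\mu_i=\Delta u_i$ is a nonnegative
Radon measure on $V$ for $i=1,2$. Let $E\subset V$ be a Borel set with
$\mu_1|_E\ll\mu_2$. Then there is a Borel set $F\subset E$, covered by countably
many Lipschitz graphs, with $\mu_1(E\setminus F)=0$ and $\mu_1|_F\sim\HH^n|_F$.
\end{theorem}

Here is the idea. In a suitable small ball, after normalization, $u_1-u_2$ is an
almost linear function plus the Newtonian potential of a measure of small total
variation. This step is a simplified form of the blow-up arguments in
\cite{KPT,TV,AMTV}. The new step is an implicit function theorem for such
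functions (Lemma~\ref{l:fixed} and Proposition~\ref{p:graph}). On \emph{every}
$1$-Lipschitz graph, the potential has small Lipschitz constant off a small set.
We show that, as a consequence, the $1$-Lipschitz graph that best separates
$\{u_1>0\}$ from $\{u_2>0\}$, in the sense of volume, must lie largely in the
interface between them.

\subsection*{Notation and quoted results}
Constants $C$ depend only on $n$. Balls are open, $B_r=B(0,r)$, and $|A|$ is the
Lebesgue measure of $A$. Let $N(x)=c_n|x|^{1-n}$ be the Newtonian kernel of
$\R^{n+1}$, so that $-\Delta N=\delta_0$. For a finite signed Borel measure
$\sigma$ on $\R^{n+1}$, with total variation norm $\|\sigma\|$, put
\[
U\sigma(x)=\int N(x-z)\,d\sigma(z)
\]
where the integral converges absolutely, and $U\sigma(x)=0$ elsewhere. Put also
\[
S\sigma(x)=\sup_{r>0}\frac{|\sigma|(B(x,r))}{r^n}
+\sup_{r>0}\Big|\int_{|z-x|\ge r}\nabla N(x-z)\,d\sigma(z)\Big| .
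\]
Both are Borel functions. We use the following two classical facts.

\begin{factA}
For every $1$-Lipschitz $f:\R^n\to\R$, every finite signed Borel measure
$\sigma$ on $\R^{n+1}$ and every $\lambda>0$,
\[
\big|\{s\in\R^n: S\sigma(s,f(s))>\lambda\}\big|\le C\|\sigma\|/\lambda .
\]
\end{factA}

For the first term of $S\sigma$ this is the Hardy--Littlewood covering argument.
For the second it is the weak type form of the theorem of Calder\'on \cite{Ca} and
Coifman, McIntosh and Meyer \cite{CMM} that Riesz transforms are $L^2$ bounded on
Lipschitz graphs. For the standard passage from the $L^2$ bound to arbitrary
measures $\sigma$ on the ambient space, see \cite[Theorem~2.21]{T1}; see also
\cite[Chapter~20]{Ma} and \cite{MM}. Fact~A is our only non-elementary input.
The Lipschitz graph is its hypothesis: we quote no theorem that has
rectifiability as its conclusion.

\begin{factB}[{\cite[Theorem 6.9]{Ma}}]
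Let $\mu$ be a Radon measure, $G$ a Borel set and $0<a\le b<\infty$. If
$a\le\limsup_{r\to0}r^{-n}\mu(B(x,r))\le b$ for all $x\in G$, then
$C^{-1}a\,\HH^n|_G\le\mu|_G\le Cb\,\HH^n|_G$.
\end{factB}

We also use the Lebesgue--Besicovitch differentiation theorem, the
Arzel\`a--Ascoli theorem, extension of real Lipschitz functions, Weyl's lemma,
Harnack's inequality and Hopf's lemma.

\section{An implicit function lemma}

Let $Q=[0,1]^n$ and $Z=Q\times[-1,1]$. Let $\LL$ be the set of $1$-Lipschitz
functions $Q\to[-1,1]$, with the uniform metric. It is compact and convex. The
next lemma solves the equation $t=P(s,t)$ by a Lipschitz function $t=f(s)$, for
most $s$. Behind it is the familiar fact that a best $L^1$ fit, like a median,
ignores a minority of outliers.

\begin{lemma}\label{l:fixed}
Let $P:Z\to\R$ be a Borel function and $\eps>0$. For $f\in\LL$ put
$Tf(s)=P(s,f(s))$. Assume that
\begin{itemize}
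\item[(i)] $T$ is a continuous map from $\LL$ to $L^1(Q)$;
\item[(ii)] for every $f\in\LL$ there is $g\in\LL$ with $|\{Tf\ne g\}|\le\eps$.
\end{itemize}
Then there is $f\in\LL$ with $|\{Tf\ne f\}|\le2\eps$.
\end{lemma}

\begin{proof}
For an integer $k\ge1$ let $\beta_k(t)=\max(-1,\min(kt,1))$. The functional
\[
J_k(f)=\int_Q\int_{-1}^{f(s)}\beta_k\big(t-P(s,t)\big)\,dt\,ds
\]
is continuous on $\LL$, because $|\beta_k|\le1$. So it has a minimizer $f=f_k$.
Take $g$ as in (ii) for this $f$, and set
\[
\phi=\beta_k(f-Tf),\qquad \psi=\beta_k(f-g).
\]
The function
\[
f-\psi/k=\max\big(f-1/k,\ \min(g,\,f+1/k)\big)
\]
is $1$-Lipschitz and lies between $f$ and $g$, so it belongs to $\LL$. By
convexity, $f^\tau:=f-\tau\psi\in\LL$ for $0\le\tau\le1/k$. The substitution
$t=f(s)-\theta\psi(s)$ and Fubini's theorem give
\[
0\le J_k(f^\tau)-J_k(f)
=-\int_0^\tau\int_Q\beta_k(f^\theta-Tf^\theta)\,\psi\,ds\,d\theta .
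\]
The inner integral is continuous in $\theta$, by (i) and because $\beta_k$ is
Lipschitz. Dividing by $\tau$ and letting $\tau\to0$, we get
$\int_Q\phi\psi\le0$. Now $|\phi|,|\psi|\le1$, and $\phi=\psi$ wherever $Tf=g$.
Therefore
\[
\int_Q\beta_k(f_k-Tf_k)^2=\int_Q\phi^2\le\int_Q\phi\,(\phi-\psi)\le2\eps .
\]
Let $f_\infty\in\LL$ be the limit of a subsequence of $(f_k)$. Since
$\beta_m^2\le\beta_k^2$ for $m\le k$, the last inequality and (i) give
$\int_Q\beta_m(f_\infty-Tf_\infty)^2\le2\eps$ for every $m$. Letting $m\to\infty$,
we obtain $|\{Tf_\infty\ne f_\infty\}|\le2\eps$.
\end{proof}

\section{Small perturbations of a half-space}

We need some routine estimates for potentials. Estimates of the type (b), (c)
are well known; compare \cite{CV}.

\begin{lemma}\label{l:pot}
Let $\sigma$ be a finite signed measure, $x,y\in\R^{n+1}$ and $r>0$. Then
\begin{itemize}
\item[(a)] $|U\sigma(x)|\le C\,(S\sigma(x)+\|\sigma\|)$;
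\item[(b)] $|U\sigma(y)-U\sigma(x)|\le C\,|x-y|\,(S\sigma(x)+S\sigma(y))$;
\item[(c)] $\int_{B(x,r)}|U\sigma-U\sigma(x)|\le C\,r^{n+2}\,S\sigma(x)$;
\item[(d)] the map $f\mapsto U\sigma(\cdot,f(\cdot))$ is continuous from $\LL$ to
$L^1(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a)--(c) we may assume that the right-hand side is finite. Summing over dyadic
annuli gives
\begin{equation}\label{e:annuli}
\int_{B(x,r)}N(x-z)\,d|\sigma|(z)\le Cr\,S\sigma(x),\qquad
\int_{|z-x|\ge r}\frac{d|\sigma|(z)}{|x-z|^{n+1}}\le\frac Cr\,S\sigma(x).
\end{equation}
The first bound with $r=1$ implies (a). If $|y-x|\le r$ and $|z-x|\ge2r$, then by
Taylor's formula
\[
|N(y-z)-N(x-z)-\nabla N(x-z)\cdot(y-x)|\le Cr^2|x-z|^{-n-1}.
\]
Split $\sigma$ into its parts inside and outside $B(x,2r)$, and use
\eqref{e:annuli} and the definition of $S\sigma$. Whenever $|y-x|\le r$ and the
integral defining $U\sigma(y)$ converges absolutely, we get
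\[
|U\sigma(y)-U\sigma(x)|\le Cr\,S\sigma(x)+\int_{B(x,2r)}N(y-z)\,d|\sigma|(z).
\]
For (b), take $r=|x-y|$ and apply \eqref{e:annuli} to $B(y,3r)\supset B(x,2r)$.
For (c), integrate in $y$, using $\int_{B(x,r)}N(y-z)\,dy\le Cr^2$ and
$|\sigma|(B(x,2r))\le(2r)^nS\sigma(x)$.

For (d), write $z=(z',z_{n+1})$. The function $t\mapsto N((s,t)-z)$ is bounded by
$C|s-z'|^{1-n}$, and its derivative is bounded by $C|s-z'|^{-n}$. Taking a
geometric mean,
\[
|N((s,t_1)-z)-N((s,t_2)-z)|\le C\,|t_1-t_2|^{1/2}\,|s-z'|^{1/2-n}.
\]
The integrals of $|s-z'|^{1-n}$ and $|s-z'|^{1/2-n}$ over $s\in Q$ are bounded
uniformly in $z'$. By Fubini's theorem, for each $f\in\LL$ the integral defining
$U\sigma(s,f(s))$ converges absolutely for a.e.\ $s$ and defines a function in
$L^1(Q)$, and
\[
\|U\sigma(\cdot,f(\cdot))-U\sigma(\cdot,g(\cdot))\|_{L^1(Q)}
\le C\|\sigma\|\,\|f-g\|_\infty^{1/2}\qquad(f,g\in\LL).\qedhere
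\]
\end{proof}

Let $W=(-2,2)^{n+1}$ and $\ell(x)=x_{n+1}$.

\begin{proposition}\label{p:graph}
There are $\delta,c_0>0$, depending only on $n$, with the following property. Let
$h\in C^1(W)$ and let $\sigma$ be a finite signed measure on $\R^{n+1}$, with
\[
|h-\ell|+|\nabla(h-\ell)|\le\delta\ \text{ in }W,\qquad\|\sigma\|\le\delta^2 .
\]
Put $u=(h-U\sigma)^+$, and suppose that $\mu=\Delta u$ is a nonnegative Radon
measure on $W$. Then there is a Borel set $G\subset W$, contained in a Lipschitz
graph, with $\mu(G)\ge c_0$ and $\mu|_G\sim\HH^n|_G$.
\end{proposition}

\begin{proof}
We take $\delta\in(0,1)$ small; no constant $C$ below depends on $\delta$. Put
\[
P=\ell-h+U\sigma,\qquad\text{so that}\qquad u=(\ell-P)^+ .
\]

\emph{Step 1: the graph.} We check the hypotheses of Lemma~\ref{l:fixed} with
$\eps=1/4$. Hypothesis (i) follows from Lemma~\ref{l:pot}(d). For $f\in\LL$ let
\[
Q_f=\{s\in Q: S\sigma(s,f(s))\le\delta\}.
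\]
Fact~A, applied to a $1$-Lipschitz extension of $f$, gives
$|Q\setminus Q_f|\le C\delta\le1/4$. By Lemma~\ref{l:pot}(a) and (b), for
$s,s'\in Q_f$ we have
\[
|Tf(s)|\le C\delta\le1,\qquad |Tf(s)-Tf(s')|\le C\delta|s-s'|\le|s-s'| .
\]
So $Tf|_{Q_f}$ extends to a function $g\in\LL$, and (ii) holds.

Lemma~\ref{l:fixed} now gives $f\in\LL$ with $|\{Tf\ne f\}|\le1/2$. Let
\[
G=\{(s,f(s)): s\in Q_f,\ Tf(s)=f(s)\}.
\]
The projection of $G$ to $Q$ has measure at least $1/4$, so $\HH^n(G)\ge1/4$.
Every $x\in G$ satisfies $P(x)=\ell(x)$ and $S\sigma(x)\le\delta$.

\emph{Step 2: the density of $\mu$ on $G$.} Let $x\in G$ and $0<r<1$, so that
$B(x,r)\subset W$. Put $u_x(y)=(y_{n+1}-x_{n+1})^+$. Since $P(x)=\ell(x)$, we have
$u_x=(\ell-P(x))^+$, and hence $|u-u_x|\le|P-P(x)|$. By Lemma~\ref{l:pot}(c),
\[
\int_{B(x,r)}|u-u_x|\le C\delta\,r^{n+2}.
\]
Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on
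$B_{1/2}$, and let $\kappa=\int_{\R^n}\varphi(s,0)\,ds>0$. The Laplacian of $u_x$
is $\HH^n$ restricted to the horizontal hyperplane through $x$. Testing
$\Delta(u-u_x)$ against $\varphi((\cdot-x)/r)$, we obtain
\[
\Big|\int\varphi\Big(\frac{y-x}r\Big)\,d\mu(y)-\kappa r^n\Big|
\le\frac C{r^2}\int_{B(x,r)}|u-u_x|\le C\delta\,r^n\le\frac\kappa2\,r^n .
\]
Thus $\mu(B(x,r))\ge\kappa r^n/2$ and $\mu(B(x,r/2))\le2\kappa r^n$. By Fact~B,
\[
C^{-1}\HH^n|_G\le\mu|_G\le C\,\HH^n|_G .
\]
Since $\HH^n(G)\ge1/4$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{t:sub}}

Call a Borel set $F\subset V$ \emph{good} if it is covered by countably many
Lipschitz graphs and $\mu_1|_F\sim\HH^n|_F$. Borel subsets and countable unions
of good sets are good.

\begin{claim}
If $E\subset V$ is Borel, $\mu_1|_E\ll\mu_2$ and $\mu_1(E)>0$, then $E$ contains
a good set of positive $\mu_1$-measure.
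\end{claim}

The claim implies the theorem. Indeed, by $\sigma$-finiteness we may assume that
$\mu_1(E)<\infty$. The union of a maximizing sequence is then a good set
$F\subset E$ of maximal $\mu_1$-measure. If $\mu_1(E\setminus F)>0$, the claim
applied to $E\setminus F$ contradicts maximality.

In proving the claim we rescale twice, by the following rule. If $\Phi$ is a
similarity of $\R^{n+1}$ with ratio $\rho$, and $a>0$, then the substitution
\begin{equation}\label{e:scale}
u\longmapsto a\rho^{n-1}\,u\circ\Phi,\qquad \mu\longmapsto a\,\mu(\Phi(\cdot))
\end{equation}
preserves each of the relations $\Delta u=\mu$ and $u=U\mu$.

\medskip
\emph{Step 1: a point and a sequence of radii.}
Write $\mu_2=q\mu_1+\mu_s$ with $\mu_s\perp\mu_1$. Since $\mu_1|_E\ll\mu_2$, we
have $0<q<\infty$ at $\mu_1$-a.e.\ point of $E$. Differentiate with respect to
$\mu_1$. For $\mu_1$-a.e.\ $\xi\in E$, the mass $m(r)=\mu_1(B(\xi,r))$ is positive
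and, as $r\to0$,
\begin{equation}\label{e:point}
\begin{gathered}
\mu_1(B(\xi,r)\setminus E)=o(m(r)),\qquad
|\mu_2-q(\xi)\mu_1|(B(\xi,r))=o(m(r)),\\
r^{n+1}=O(m(r)).
\end{gathered}
\end{equation}
The first statement holds at density points of $E$. The second holds at Lebesgue
points of $q$ where $\mu_s$ has derivative zero. The third holds where Lebesgue
measure has finite derivative.

Fix such a point $\xi$ with $0<q(\xi)<\infty$. Dividing $u_2$ by $q(\xi)$, we may
assume that $q(\xi)=1$. There are radii $r_j\to0$ with $B(\xi,3r_j)\subset V$ and
\begin{equation}\label{e:doubling}
m(2r_j)\le2^{n+2}\,m(r_j).
\end{equation}
Otherwise, for some $r>0$, we would have $m(2^{-k}r)\le2^{-k(n+2)}m(r)$ for all
$k\ge1$, contrary to the third statement in \eqref{e:point}.

\medskip
\emph{Step 2: blow-up.}
For $i=1,2$, $y\in B_2$ and Borel sets $A\subset\R^{n+1}$, put
\[
u_i^j(y)=\frac{r_j^{n-1}\,u_i(\xi+r_jy)}{m(r_j)},\qquad
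\mu_i^j(A)=\frac{\mu_i(\xi+r_j(A\cap B_2))}{m(r_j)},\qquad
\sigma_j=\mu_1^j-\mu_2^j .
\]
Then $\Delta u_i^j=\mu_i^j$ in $B_2$ and $\mu_1^j(B_1)=1$. By \eqref{e:point} and
\eqref{e:doubling}, $\|\mu_1^j\|\le2^{n+2}$ and $\|\sigma_j\|\to0$. We pass to
subsequences without relabelling. Both $\mu_1^j$ and $\mu_2^j$ then converge
weakly to the same measure $\nu$ on $\overline{B_2}$, and
$\nu(\overline{B_1})\ge1$.

It follows that $U\mu_i^j\to U\nu$ in $L^1(B_2)$. Indeed, this holds by dominated
convergence if $N$ is replaced by the bounded continuous kernel $\min(N,L)$, and
$\|N-\min(N,L)\|_{L^1}\to0$ as $L\to\infty$. We may assume that the convergence
also holds a.e.\ in $B_2$.

By Weyl's lemma, $u_i^j+U\mu_i^j$ agrees a.e.\ in $B_2$ with a harmonic function
$h_i^j$, and $h_i^j\ge0$. By Harnack's inequality we may assume that
$h_i^j\to h_i$ locally uniformly, where $h_i$ is either harmonic or identically
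$+\infty$. Hence, a.e.\ in $B_2$,
\[
u_i^j\to v_i:=h_i-U\nu\qquad\text{and}\qquad\min(v_1,v_2)=0 .
\]
Neither $v_i$ vanishes a.e. This is obvious if $h_i\equiv+\infty$, and otherwise
it holds because $\Delta v_i=\nu\ne0$ in $B_2$. Consequently neither $h_i$ is
infinite, since $v_1=+\infty$ a.e.\ would force $v_2=0$ a.e., and vice versa.

So $h=h_1-h_2$ is harmonic in $B_2$. It takes both signs, because $h^+=v_1$ and
$h^-=v_2$ a.e. Put $h^j=h_1^j-h_2^j$. Since $u_1^j=(u_1^j-u_2^j)^+$ a.e., we have
\begin{equation}\label{e:form}
u_1^j=(h^j-U\sigma_j)^+\ \text{ a.e.\ in }B_2,\qquad
h^j\to h\ \text{ in }C^1_{\rm loc}(B_2),\qquad\|\sigma_j\|\to0 .
\end{equation}

\medskip
\emph{Step 3: a regular zero of $h$.}
Since $h$ takes both signs, some point of $\{h>0\}$ is closer to $\{h=0\}$ than to
$\partial B_2$. The largest ball in $\{h>0\}$ centered at that point touches
$\{h=0\}$ at some $\zeta\in B_2$. By Hopf's lemma, $b:=|\nabla h(\zeta)|>0$.

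Let $\Phi(y)=\zeta+\rho\,Oy$, where $O$ is a rotation taking $e_{n+1}$ to
$\nabla h(\zeta)/b$. Let $\delta$ be the constant of Proposition~\ref{p:graph}.
Fix $\rho>0$ so small that $\Phi(\overline W)\subset B_2$ and the function
$\tilde h=(b\rho)^{-1}h\circ\Phi$ satisfies
\[
|\tilde h-\ell|+|\nabla(\tilde h-\ell)|\le\delta/2\quad\text{in }W .
\]
Note that $b$ and $\rho$ do not depend on $j$.

\medskip
\emph{Step 4: conclusion.}
Apply \eqref{e:scale}, with this $\Phi$ and $a=(b\rho^n)^{-1}$, to the functions
$u_1^j,h^j$ and the measures $\mu_1^j,\sigma_j$. By \eqref{e:form}, the resulting
objects satisfy the hypotheses of Proposition~\ref{p:graph} for all large $j$.
Undoing both rescalings, we obtain good sets $G_j\subset B(\xi,2r_j)$ with
\[
\mu_1(G_j)\ge c_0\,b\rho^n\,m(r_j).
\]
On the other hand, $\mu_1(B(\xi,2r_j)\setminus E)=o(m(r_j))$ by \eqref{e:point}
and \eqref{e:doubling}. So for large $j$ the good set $G_j\cap E$ has positive
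$\mu_1$-measure. This proves the claim, and with it Theorem~\ref{t:sub}.\qed

\section{Proof of Theorem \ref{t:main}}

Let $p_i\in\Omega_i$ be the pole of $\omega_i$. We regard $\omega_i$ as a measure
on $\R^{n+1}$; any mass at infinity plays no role. Put
\[
u_i=N(\cdot-p_i)-U\omega_i\in L^1_{\rm loc}(\R^{n+1}).
\]
This is the Green function of $\Omega_i$, extended by zero. All we need is the
standard fact that
\begin{equation}\label{e:green}
u_i\ge0\ \text{ a.e.\ in }\R^{n+1},\qquad
u_i=0\ \text{ a.e.\ in }\R^{n+1}\setminus\Omega_i .
\end{equation}
We include a proof, to make clear that no boundary regularity is involved. For a
bounded Borel set $A$, the function $\psi=N*1_A$ is continuous and superharmonic
on $\R^{n+1}$, and tends to $0$ at infinity. By Fubini's theorem,
\[
\int_Au_i=\psi(p_i)-\int\psi\,d\omega_i .
\]
By the definition of harmonic measure, the last integral is the value at $p_i$ of
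the Perron solution in $\Omega_i$ with boundary data $\psi$. Since $\psi$ is an
upper function for these data, $\int_Au_i\ge0$. If $A\cap\Omega_i=\varnothing$,
then $\psi$ is harmonic in $\Omega_i$. It is then also a lower function, and
$\int_Au_i=0$. This proves \eqref{e:green}.

Since $\Omega_1$ and $\Omega_2$ are disjoint, \eqref{e:green} gives
$\min(u_1,u_2)=0$ a.e. In the open set $V=\R^{n+1}\setminus\{p_1,p_2\}$, which
contains $E$, we have $\Delta u_i=\omega_i$. Theorem~\ref{t:sub} gives a Borel set
$F\subset E$, covered by countably many Lipschitz graphs, with
$\omega_1(E\setminus F)=0$ and $\omega_1|_F\sim\HH^n|_F$. Finally,
$\omega_2|_F\sim\omega_1|_F$ because $F\subset E$.\qed

\end{document}
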